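\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathbf F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\title{On the spectra of the integral operators associated with the stability of one-electron atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to unitary equivalence, every integral operator in the partial wave decomposition of the Brown--Ravenhall operator $B$. Each has simple, purely absolutely continuous spectrum and the same norm as its massless counterpart. Every partial wave of $B$ is strictly positive up to its own critical charge. At that charge the lowest energy in the channel $\kappa=-n$ is asymptotic to $mc^2/4n^3$. The ground state energy of $B$ at the critical charge is $0.107\ldots mc^2$.
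\end{abstract}

\section{Introduction}

Let $\kappa$ be real, with $n:=|\kappa|\ge\frac12$. The operators to be studied act in $L^2(0,\infty)$ by
\begin{equation}
(T_\kappa\phi)(x):=\int_0^\infty t_\kappa(x,y)\phi(y)\,dy,
\end{equation}
where
\begin{equation}\label{kernel}
t_\kappa(x,y)=\tfrac12\left\{d_+(x)g_l(x/y)d_+(y)+d_-(x)g_{l'}(x/y)d_-(y)\right\},
\end{equation}
\[
d_\pm(x)=\sqrt{\frac{\sqrt{x^2+1}\pm1}{x^2+1}},\qquad g_l(u)=Q_l\Big(\frac12\Big[u+\frac1u\Big]\Big).
\]
Here $Q_l$ is the Legendre function of the second kind, and $(l,l')=(n-1,n)$ if $\kappa<0$, while $(l,l')=(n,n-1)$ if $\kappa>0$.

These operators come from the model of Brown and Ravenhall [1] for a relativistic electron bound to a nucleus of charge $Z$,
\[
B:=\Lambda_+\Big(D_0-\frac{e^2Z}{|\cdot|}\Big)\Lambda_+ .
\]
In this formula $D_0$ is the free Dirac operator with mass $m>0$, and $\Lambda_+$ is its positive spectral projection. Let $\alpha=e^2/\hbar c$. Evans, Perry and Siedentop [3] expanded a state $\psi$ in partial waves $\phi_{\kappa,j}$, where $\kappa$ runs over the non-zero integers and $j$ labels the degeneracy. Their result can be written as
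\begin{equation}\label{pw}
(B\psi,\psi)=mc^2\sum_{\kappa,j}q_\kappa[\phi_{\kappa,j}],\qquad
\|\psi\|^2=\sum_{\kappa,j}N[\phi_{\kappa,j}],
\end{equation}
where
\[
q_\kappa[\phi]:=\|\phi\|^2-\frac{\alpha Z}{\pi}(T_\kappa\phi,\phi),\qquad
N[\phi]:=\int_0^\infty\frac{|\phi(x)|^2}{\sqrt{x^2+1}}\,dx .
\]
They also showed that $0\le t_\kappa\le t_{-1}$ for these $\kappa$, and that $B$ is bounded below exactly when
\[
Z\le Z_c:=2\Big/\Big[\Big(\frac\pi2+\frac2\pi\Big)\alpha\Big].
\]
For such $Z$ we understand $B$ as the Friedrichs extension.

Hardekopf and Sucher [5] had predicted that the ground state energy vanishes at $Z_c$. Tix [11] disproved this with a lower bound which is essentially $(1-\alpha Z)mc^2$, about $0.09mc^2$ at $Z_c$. In [12] he evaluated a refined bound numerically and obtained $0.106mc^2$. Burenkov and Evans [2] proved that
\[
\|T_{-1}\|=\frac{\pi^2}4+1
\]
and that $T_{-1}$ has no extremal function. In two dimensions, where the lowest channel is $\kappa=-\frac12$, Walter [13] obtained the analogue of Tix's bound. Each of these arguments uses the Cauchy--Schwarz inequality with trial functions chosen for one kernel. The critical constants of the higher channels are known from the massless problem (cf.\ [4]). We know of no earlier proof that the massive forms remain non-negative up to these constants, and of no result on the spectral type of $T_\kappa$.

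We determine the whole spectrum of $T_\kappa$ for every $\kappa$, and estimate the best remainder term in the norm inequality from both sides. The method is to represent $T_\kappa$ in a Hardy space on a strip, where it becomes a Toeplitz operator corrected by a term on the central line. The use of outer functions and of a weak limiting absorption principle is modelled on the theory of Toeplitz operators of Rosenblum [9] and of Sobolev and Yafaev [10].

\section{The main results}

For $l\ge-\frac12$ put
\begin{equation}\label{gl}
\gamma_l(k):=\frac{\Gamma(\frac{l+1+ik}2)\Gamma(\frac{l+1-ik}2)}{2\Gamma(\frac{l+2+ik}2)\Gamma(\frac{l+2-ik}2)},
\qquad \gamma:=\frac{\gamma_{n-1}+\gamma_n}2,\qquad \nu_\kappa:=\frac1{\gamma(0)}.
\end{equation}
The function $\gamma$ decreases strictly to $0$ on $[0,\infty)$; see \eqref{pf} below.

\begin{theorem}\label{T1}
For every $|\kappa|\ge\frac12$, the operator $T_\kappa$ is unitarily equivalent to multiplication by $\pi\gamma(k)$ in $L^2(0,\infty)$. In particular,
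\begin{enumerate}
\item $\|T_\kappa\|=\pi\gamma(0)$;
\item the spectrum of $T_\kappa$ is $[0,\pi\gamma(0)]$, and it is simple and purely absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
We have
\begin{equation}\label{g01}
\gamma_0(k)=\frac{\tanh(\pi k/2)}k,\qquad \gamma_1(k)=\frac{k\coth(\pi k/2)}{1+k^2}.
\end{equation}
Hence $\pi\gamma(0)=\frac{\pi^2}4+1$ and $\nu_{-1}=\alpha Z_c$ when $\kappa=-1$. An extremal function is an eigenfunction for the top of the spectrum, so Theorem \ref{T1} contains the main theorem of [2].
\end{remark}

Let $E_\kappa$ be the largest constant $E$ such that
\begin{equation}\label{rem}
(T_\kappa\phi,\phi)\le\pi\gamma(0)\left(\|\phi\|^2-E\,N[\phi]\right),\qquad \phi\in L^2(0,\infty).
\end{equation}

\begin{theorem}\label{T2}
The constants $E_\kappa$ satisfy
\begin{enumerate}
\item $E_n\ge E_{-n}>0$ for every $n\ge\frac12$;
\item $n^3E_{-n}\to\frac14$ as $n\to\infty$;
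\item $0.107\le E_{-1}<0.108$.
\end{enumerate}
\end{theorem}

For $B$ these results give the following.

\begin{theorem}\label{T3}
\begin{enumerate}
\item If $0\le\alpha Z\le\nu_\kappa$, then $q_\kappa\ge\big(1-(1-E_\kappa)\alpha Z/\nu_\kappa\big)N$, and the constant on the right is positive.
\item If $0\le Z\le Z_c$, then $B\ge(1-0.893\,Z/Z_c)mc^2$. If $Z=Z_c$, the bottom of the spectrum of $B$ is $E_{-1}mc^2=0.107\ldots mc^2$.
\item Whatever the value of $Z$, the equation $B\psi=0$ has no non-zero weak solution $\psi=\Lambda_+\psi$ in $H^{1/2}$.
\end{enumerate}
\end{theorem}

\pf The form $q_\kappa$ is a convex combination of $\|\phi\|^2\ge N[\phi]$ and of the form with $\alpha Z=\nu_\kappa$. By \eqref{rem}, the best lower bound for the latter is $E_\kappa N$. This gives part 1. Part 2 follows from \eqref{pw}, since $q_\kappa[\phi]\ge q_{-1}[|\phi|]$. In part 3, a non-zero partial wave of $\psi$ would be an eigenfunction of some $T_\kappa$, which Theorem \ref{T1} excludes.

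\begin{remark}\rm
In $\R^d$ the partial wave decomposition gives the forms $q_\kappa$ with $|\kappa|\in\frac{d-1}2+\mathbb N_0$ (see [13] for $d=2$). Thus part 1 yields strict positivity at the critical coupling in every dimension $d\ge2$. The bounds of Tix and Walter suggest the inequality $q_\kappa\ge(1-\alpha Z/|\kappa|)N$. This is false for large negative $\kappa$. Indeed, Stirling's formula gives $1-\nu_{-n}/n\sim1/8n^2$, whereas $E_{-n}\sim1/4n^3$.
\end{remark}

\begin{remark}\rm
We have not found a closed form for $E_{-1}$. The proof of its enclosure uses nine values of an elementary function, together with explicit error bounds. The constant $0.893$ in Theorem \ref{T3} cannot be replaced by $0.892$. For $Z<Z_c$, however, a linear bound is not sharp, and [12] contains better numerical values.
\end{remark}

\section{Proof of Theorem \ref{T1}}

Integrals without limits are over $\R$. We put $\varsigma=\operatorname{sgn}\kappa$. The Mellin transform of $g_l$ is classical (see, e.g., [7]):
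\begin{equation}\label{mellin}
\frac1\pi\int_0^\infty g_l(u)u^{ik-1}du=\gamma_l(k),\qquad |\im k|<l+1.
\end{equation}
Hence the kernel $g_l(x/y)/\sqrt{xy}$ defines a bounded, positive, injective operator. The functions $\sqrt x\,d_\pm(x)$ are bounded and positive, so $T_\kappa$ has the same three properties.

For $0<u<1$,
\[
g_l(u)=g_l(1/u)=\sum_{j\ge0}\frac{\Gamma(j+\frac12)\Gamma(l+1+j)}{j!\,\Gamma(l+\frac32+j)}\,u^{l+1+2j}.
\]
Termwise integration shows that $\gamma_l$ is a positive combination of the functions $(k^2+(l+1+2j)^2)^{-1}$, and that
\begin{equation}\label{pf}
\gamma(k)=\sum_{j\ge0}\frac{c_j}{k^2+(n+j)^2},\qquad c_j>0,\quad \sup_jc_j<\infty .
\end{equation}

Put $x=\sinh\theta$, $C=\cosh(\theta/2)$ and $S=\sinh(\theta/2)$, and let $\F(a,b;c;\cdot)={}_2F_1(a,b;c;\cdot)/\Gamma(c)$. For $a,b\ge\frac12$ the Jacobi transform is
\[
\J_{a,b}f(k)=\int_0^\infty f\,\psi^{a,b}_k\,d\theta,\qquad
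\psi_k^{a,b}=S^aC^b\,\F\big(\tfrac{a+b}2+ik,\tfrac{a+b}2-ik;a+\tfrac12;-S^2\big).
\]
Let $\mathcal D_{a,b}$ consist of the products of $S^aC^b$ with even functions in $C_0^\infty(\R)$. We use two facts from [6, Section 2].
\begin{itemize}
\item $\J_{a,b}$ maps $\mathcal D_{a,b}$ onto the Fourier transforms of the even functions in $C_0^\infty(\R)$.
\item For $a=b$, the inversion and Plancherel formulae hold with the measure $d\mu_a=|\Gamma(a+ik)/\Gamma(ik)|^2dk$ on $\R$. Also $|\psi^{a,a}_k|\le\psi^{a,a}_0$ for real $k$.
\end{itemize}

\begin{lemma}\label{diag}
If $l\ge-\frac12$ and $f\in\mathcal D_{l+1,l+1}$, then
\[
\frac1\pi\int_0^\infty\!\!\int_0^\infty g_l\Big(\frac{\sinh\theta}{\sinh\theta'}\Big)f(\theta')\overline{f(\theta)}\,d\theta'd\theta
=\int\gamma_l\,|\J_{l+1,l+1}f|^2d\mu_{l+1}.
\]
\end{lemma}

\pf By the inversion formula it suffices to show that $\psi_k=\psi_k^{l+1,l+1}$ is an eigenfunction of the kernel, with eigenvalue $\gamma_l(k)$. Put $a_\pm=(l+2\pm ik)/2$. The quadratic transformation and Euler's transformation give
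\[
2^{l+1}\psi_k=x^{l+1}\F(a_+-\tfrac12,a_--\tfrac12;l+\tfrac32;-x^2)
=\cosh\theta\;x^{l+1}\F(a_+,a_-;l+\tfrac32;-x^2).
\]
By Barnes' integral,
\[
x^{l+1}\F(a_+,a_-;l+\tfrac32;-x^2)=\frac1{2\pi i}\int_{\mathcal C}
\frac{\Gamma(a_++\zeta)\Gamma(a_-+\zeta)\Gamma(-\zeta)}{\Gamma(a_+)\Gamma(a_-)\Gamma(l+\frac32+\zeta)}\,x^{l+1+2\zeta}d\zeta,
\]
where $\mathcal C$ is a vertical line in $-\frac{l+2}2<\re\zeta<-\frac12$. On this line \eqref{mellin} gives
\[
\frac1\pi\int_0^\infty g_l(x/y)y^{l+1+2\zeta}dy=
\frac{\Gamma(l+\frac32+\zeta)\Gamma(-\frac12-\zeta)}{2\Gamma(l+2+\zeta)\Gamma(-\zeta)}\,x^{l+2+2\zeta}.
\]
Use $d\theta'=dy/\cosh\theta'$ and integrate under the Barnes integral, which converges absolutely. After replacing $\zeta$ by $\zeta-\frac12$ we obtain the Barnes integral for $\psi_k$, multiplied by
\[
\frac{\Gamma(a_+-\frac12)\Gamma(a_--\frac12)}{2\Gamma(a_+)\Gamma(a_-)}=\gamma_l(k).
\]

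\medskip
We now pass to the strip $\Sigma=\{|\im z|<\frac12\}$. For $\Phi$ analytic in $\Sigma$, write
\[
\Phi_\pm(k)=\Phi(k\pm\tfrac i2),\qquad Y_\Phi=\tfrac12\big(|\Phi_+|^2+|\Phi_-|^2\big).
\]
Throughout, $s=z^2+\frac14$ and
\[
(P\chi)(z)=\int\frac{\chi(k)\,dk}{\cosh\pi(z-k)},\qquad z\in\R .
\]
Thus $P\chi$ is the Poisson integral for $\Sigma$, on the central line, with data $\chi$ on both edges. We have $P1=1$, $P(k^2)=s$ and $P(k^4)=s^2+s$. Define
\[
w(k)=\Big|\frac{\Gamma(n+1+ik)}{\Gamma(1+ik)}\Big|^2,\qquad
\rho(z)=\frac{\Gamma(n+\frac12+iz)\Gamma(n+\frac12-iz)}{\Gamma(\frac12+iz)\Gamma(\frac12-iz)}.
\]
On $\R$ both are comparable with $(1+k^2)^n$. Let $\K$ be the space of $\Phi$ with $(1+z^2)^{n/2}\Phi\in H^2(\Sigma)$ which are even if $\kappa<0$ and odd if $\kappa>0$. For bounded even $\chi$ put
\[
I_\chi[\Phi]=\int w\chi Y_\Phi\,dk,\qquad J_\chi[\Phi]=\frac n2\int\frac\rho s\,(P\chi)|\Phi|^2dz .
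\]
We give $\K$ the norm $I_1^{1/2}$, which is equivalent to its Hardy norm.

\begin{lemma}\label{rep}
There is a bounded invertible linear map $\phi\mapsto\Phi$ of $L^2(0,\infty)$ onto $\K$ such that
\begin{equation}\label{forms}
\|\phi\|^2=I_1+\varsigma J_1,\qquad (T_\kappa\phi,\phi)=\pi(I_\gamma+\varsigma J_\gamma),\qquad N[\phi]=\int\rho|\Phi|^2dz .
\end{equation}
Moreover, $P\gamma$ extends to a bounded, even, analytic function $\tilde\gamma$ on $\overline\Sigma$ with
\begin{equation}\label{gt}
\tilde\gamma_\pm=\gamma\mp\frac{ik}{2n}(\gamma_{n-1}-\gamma_n).
\end{equation}
\end{lemma}

\pf Let
\[
\beta(z)=\frac{\Gamma(\frac12[n+\frac32+iz])\,\Gamma(\frac12[n+\frac12-iz])}{\Gamma(\frac12[n+\frac12+iz])\,\Gamma(\frac12[n+\frac32-iz])},
\qquad \tilde\gamma(z)=\frac{\beta(z)+\beta(-z)}{2n}.
\]
Then $\tilde\gamma$ is bounded and analytic on $\overline\Sigma$, and real on $\R$. For $z=k-\frac i2$, \eqref{gl} gives $\beta(z)=(n+ik)\gamma_{n-1}(k)$ and $\beta(-z)=(n-ik)\gamma_n(k)$. This proves \eqref{gt}. In particular $\re\tilde\gamma_\pm=\gamma$, so $\tilde\gamma=P\gamma$ on $\R$.

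Put $f(\theta)=\phi(\sinh\theta)$.
\begin{itemize}
\item If $\kappa<0$, take $f\in\mathcal D_{n,n+1}$, and set $\Phi=\J_{n,n+1}f$ and $(f_0,f_1)=(Cf,Sf)$.
\item If $\kappa>0$, take $f\in\mathcal D_{n+1,n}$, and set $\Phi(z)=z\J_{n+1,n}f(z)$ and $(f_0,f_1)=(Sf,Cf)$.
\end{itemize}
In both cases $f_0\in\mathcal D_{n,n}$ and $f_1\in\mathcal D_{n+1,n+1}$. Put
\[
\Theta(p,q)=\int p\,|\J_{n,n}f_0|^2d\mu_n+\int q\,|\J_{n+1,n+1}f_1|^2d\mu_{n+1}.
\]
Since $C^2+S^2=\cosh\theta$ and $C^2-S^2=1$, Plancherel's formula and Lemma \ref{diag} give
\[
\|\phi\|^2=\Theta(1,1),\qquad (T_\kappa\phi,\phi)=\pi\Theta(\gamma_{n-1},\gamma_n),\qquad N[\phi]=-\varsigma\Theta(1,-1).
\]

The following contiguous relations, at argument $y$, are checked by comparing coefficients:
\begin{align*}
(a-b)\F(a,b;c)&=a\F(a+1,b;c)-b\F(a,b+1;c),\\
(b-a)y\,\F(a+1,b+1;c+1)&=\F(a+1,b;c)-\F(a,b+1;c),\\
(a-b)\F(a,b;c)&=a(c-b)\F(a+1,b;c+1)-b(c-a)\F(a,b+1;c+1),\\
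(a-b)(1-y)\F(a+1,b+1;c+1)&=(c-b)\F(a+1,b;c+1)-(c-a)\F(a,b+1;c+1).
\end{align*}
Take $a=n+ik$, $b=n-ik$, $c=n+\frac12$ and $y=-S^2$. Use the first two relations if $\kappa<0$ and the last two if $\kappa>0$. They give
\[
|\J_{n,n}f_0|=\frac{|(n+ik)\Phi_-+\varsigma(n-ik)\Phi_+|}{2|k|},\qquad
|\J_{n+1,n+1}f_1|=\frac{|\Phi_-+\varsigma\Phi_+|}{2|k|}.
\]
Now $d\mu_{n+1}=(n^2+k^2)d\mu_n=k^2w\,dk$. Expanding the squares therefore yields
\[
\Theta(p,q)=I_{(p+q)/2}+\frac\varsigma2\re\int\frac{w}{n-ik}\big[(n+ik)p+(n-ik)q\big]\Phi_-\overline{\Phi_+}\,dk .
\]
With $z=k-\frac i2$ we have
\[
\frac w{n-ik}=\frac{\rho(z)}{\frac12-iz},\qquad \Phi_-\overline{\Phi_+}=\Phi(z)\overline{\Phi(\bar z)} .
\]
For our three pairs $(p,q)$ the square bracket equals $2n$, $2n\tilde\gamma(z)$ and $-2(\frac12-iz)$ respectively. As $\rho(-i/2)=0$, the integrand is analytic for $-\frac12\le\im z\le0$, and it decays rapidly. Move the contour to $\R$, where $\re(\frac12-iz)^{-1}=1/2s$. This proves \eqref{forms}.

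Finally, $J_1\le\mathrm{const}\cdot I_1$ and $J_1\le2nN[\phi]\le2n\|\phi\|^2$. Hence $I_1$ is comparable with $\|\phi\|^2$. The functions $\phi$ considered are dense in $L^2(0,\infty)$. Their images are the Fourier transforms of all functions in $C_0^\infty(\R)$ of the appropriate parity, and these are dense in $\K$. The lemma follows by continuity.

\medskip
For $\chi\ge0$ let $\G\chi=\exp P(\log\chi)$. Jensen's inequality gives $\G\chi\le P\chi$, and $P(\varphi(k^2))\le\varphi(s)$ for concave $\varphi$. If $H$ is in the Smirnov class of $\Sigma$, then $|H|^2\le\G Y_H$ on $\R$. Equality holds if $H$ is outer and $|H_+|=|H_-|$.

The explicit functions to which we apply this equality are analytic on $\overline\Sigma$, have no zeros in $\Sigma$, and satisfy $\log|H|=O(|z|)$ at infinity. They are therefore outer. We write
\[
\omega(z)=\frac1{\cosh\pi z},\quad \Omega(k)=(P\omega)(k)=\frac{2k}{\sinh\pi k},\quad
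M=\G|k|,\quad L_n=\G\sqrt{n^2+k^2}.
\]
Both $\omega$ and $\Omega$ are probability densities. Clearly $L_n>n$ and $L_n\ge M$.

\begin{lemma}\label{means}
We have
\begin{equation}\label{id}
\G w=\frac{\rho L_n}M,\qquad \G\Omega=2M\omega,\qquad ML_1=s,\qquad z^2+\tfrac34\le L_1^2\le1+s.
\end{equation}
If $H$ is in the Smirnov class and $\chi\ge0$, then $\G\chi\,|H|^2\le P(\chi Y_H)$ on $\R$, and
\begin{equation}\label{two}
\int\G\chi\,|H|^2dz\le\int\chi Y_H\,dk,\qquad \int\omega\,\G(\chi/\Omega)|H|^2dz\le\int\chi Y_H\,dk .
\end{equation}
\end{lemma}

\pf On the edges of $\Sigma$,
\[
|\rho|=\frac{w|k|}{\sqrt{n^2+k^2}},\quad |\cosh\pi z|=|\sinh\pi k|,\quad |s|=|k|\sqrt{1+k^2},\quad |z^2+\tfrac34|\le1+k^2.
\]
These relations and Jensen's inequality give \eqref{id}. Next,
\[
\G\chi\,|H|^2\le\G(\chi Y_H)\le P(\chi Y_H).
\]
Integration gives the first inequality in \eqref{two}. For the second, replace $\chi$ by $\chi/\Omega$ and integrate against $\omega$.

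\medskip
Fix $k_0\ge0$. By \eqref{pf},
\begin{equation}\label{sig}
\sigma(k):=1-\frac{\gamma(k)}{\gamma(k_0)}=(k^2-k_0^2)\varpi(k^2),\qquad
\varpi(t)=\sum_{j\ge0}\frac{p_j}{t+(n+j)^2},
\end{equation}
where $p_j>0$ and $\sum p_j=1$. The function $\log\varpi$ is convex, and $\sigma$ is a concave function of $k^2$. Consequently
\begin{equation}\label{jen}
\G(\varpi(k^2))\ge\varpi(s),\qquad P\sigma\le(s-k_0^2)\varpi(s).
\end{equation}
By Lemma \ref{rep}, the form of $A:=1-T_\kappa/\pi\gamma(k_0)$ is $I_\sigma+\varsigma J_\sigma$.

\begin{lemma}\label{norm}
If $\phi\ne0$, then $(T_\kappa\phi,\phi)<\pi\gamma(0)\|\phi\|^2$.
\end{lemma}

\pf Take $k_0=0$ and put
\begin{equation}\label{Wb}
W=\tfrac12L_n\,\G(\varpi(k^2)),\qquad b=\frac{nP\sigma}{2s}\ge0 .
\end{equation}
By \eqref{id}, $\omega\,\G(w\sigma/\Omega)=\rho W$. Hence $I_\sigma\ge\int\rho W|\Phi|^2$ by \eqref{two}, while $J_\sigma=\int\rho b|\Phi|^2$. Finally, \eqref{jen} gives
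\begin{equation}\label{bW}
b\le\frac n2\varpi(s)\le\frac n{L_n}W<W .
\end{equation}

\medskip
For interior points of the spectrum, $\sigma$ changes sign. We compensate for this with an analytic multiplier.

\begin{lemma}\label{mult}
Let $k_0>0$. There is a bounded, even, analytic function $h$ on $\overline\Sigma$, real on $\R$, with the following properties. The function $\eta=\re h_+=\re h_-$ satisfies $\sigma\eta\ge0$ and $\G(w\sigma\eta)>0$. If $H$ is the operator in $L^2(0,\infty)$ corresponding to $\Phi\mapsto h\Phi$, then for some $c>0$
\begin{equation}\label{pos}
\re(A\phi,H\phi)\ge c\,I_{\sigma\eta}[\Phi].
\end{equation}
\end{lemma}

\pf Polarizing \eqref{forms}, we find
\begin{equation}\label{pol}
\re(A\phi,H\phi)=I_{\sigma\eta}[\Phi]+\varsigma\int\frac{n\rho}{2s}(P\sigma)h|\Phi|^2dz .
\end{equation}
If $\kappa>0$, take $h=1-\tilde\gamma/\gamma(k_0)$. Then $\eta=\sigma$ and $h=P\sigma$ on $\R$, so the last term is non-negative.

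Suppose that $\kappa<0$. Put $\zeta=\cosh\pi z$, $y=\sinh\pi k$, $y_0=\sinh\pi k_0$ and
\[
h=\frac{\zeta^2-1}Q,\qquad Q=\zeta^2+\tfrac2{25}y_0\zeta+y_0^2 .
\]
Since $\re\zeta\ge0$ on $\overline\Sigma$, the function $h$ is bounded and analytic there. It is non-negative on $\R$. On the edges $\zeta=\pm iy$, so that
\[
\eta=\frac{(y^2+1)(y^2-y_0^2)}{|Q|^2},\qquad
|\eta|=\Big|\frac{(\zeta+1)^2(\zeta^2+y_0^2)}{Q^2}\Big| .
\]
Thus $\sigma\eta\ge0$. On $\R$ we have $Q\le\frac{26}{25}(\zeta^2+y_0^2)$, and hence
\[
\G|\eta|=\frac{(\zeta+1)^2(\zeta^2+y_0^2)}{Q^2}\ge\frac{25}{26}\,h\coth^2\frac{\pi z}2,\qquad z\ne0 .
\]
Let $D=s-k_0^2$ and $G=\G|k^2-k_0^2|=M(z-k_0)M(z+k_0)$. By \eqref{id} and \eqref{jen},
\[
\G(w\sigma\eta)\ge\frac{n\rho}{2s}\varpi(s)h\cdot\frac{25}{26}\cdot2L_1G\coth^2\frac{\pi z}2,\qquad
\frac{n\rho}{2s}(P\sigma)h\le\frac{n\rho}{2s}\varpi(s)h\,D .
\]
We claim that
\begin{equation}\label{claim}
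\sqrt{1.1}\,D\le2L_1G\coth^2\frac{\pi z}2 .
\end{equation}
Since $\frac{26}{25}<\sqrt{1.1}$, this claim, \eqref{two} and \eqref{pol} imply \eqref{pos}.

To prove \eqref{claim} we may assume that $D>0$. Put
\[
X=\big((z-k_0)^2+\tfrac14\big)\big((z+k_0)^2+\tfrac14\big)=D^2+k_0^2=(D-\tfrac12)^2+z^2 .
\]
By \eqref{id}, $M\ge s/\sqrt{1+s}$. As $k_0^2<z^2+\frac14$, it follows that
\[
G^2\ge\frac{X^2}{X+2z^2+2k_0^2+\frac32}\ge\frac{X^2}{X+4z^2+2}.
\]
Using $D^2\le X$ and $z^2\le X$, we obtain $D^2/G^2\le5+2/z^2$.

On the other hand, $\coth^2u\ge u^{-2}+\frac23$, and so
\[
4L_1^2\coth^4\frac{\pi z}2\ge(4z^2+3)\Big(\frac2{5z^2}+\frac23\Big)^2
=\frac{56}{25z^2}+\frac{52}{15}+\Big(\frac{12}{25z^4}+\frac{8z^2}9+\frac{8z^2}9\Big).
\]
The last bracket exceeds $2.1$, by the inequality of the arithmetic and geometric means. The right side is therefore at least $1.1(5+2/z^2)$, which proves \eqref{claim}.

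\begin{lemma}\label{ac}
The spectrum of $T_\kappa$ is purely absolutely continuous.
\end{lemma}

\pf For $z\in\R$ define $v_z$ by $(\phi,v_z)=\Phi(z)$. These vectors span a dense subspace. Fix $z$ and $k_0>0$. Lemma \ref{means} gives
\[
\G(w\sigma\eta)(z)\,|\Phi(z)|^2\le I_{\sigma\eta}[\Phi].
\]
By \eqref{pos}, there is thus $c'>0$ with $c'|\Phi(z)|^2\le\re(A\phi,H\phi)$ for all $\phi$.

Take $\phi=(A+i\varepsilon)^{-1}v_z$ with $\varepsilon>0$. Then $\varepsilon\|\phi\|^2=|\im(\phi,v_z)|\le|\Phi(z)|$, and therefore
\[
c'|\Phi(z)|^2\le|(v_z,H\phi)|+\varepsilon\|H\|\|\phi\|^2\le\big(|h(z)|+\|H\|\big)|\Phi(z)| .
\]
So $((A+i\varepsilon)^{-1}v_z,v_z)$ remains bounded as $\varepsilon\downarrow0$.

By de la Vall\'ee Poussin's theorem, the singular part of a measure is carried by the points at which its Poisson integral tends to infinity. The singular part of the spectral measure of $v_z$ is therefore carried by $\{0,\pi\gamma(0)\}$. Neither point is an eigenvalue, by the injectivity of $T_\kappa$ and Lemma \ref{norm}.

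\begin{lemma}\label{trace}
The absolutely continuous part of $T_\kappa$ is unitarily equivalent to multiplication by $\pi\gamma$ in $L^2(0,\infty)$.
\end{lemma}

\pf Let $O_1$ be the even outer function with squared modulus $w$ on both edges. Write $O_1\Phi$ as the unitary Fourier transform of $u(\xi)(\cosh\xi)^{-1/2}$. By the Paley--Wiener theorem, $\Phi\mapsto u$ maps $\K$ unitarily onto the even or odd part of $L^2(\R)$.

Put $p=-i\,d/d\xi$ and $j_\pm=e^{\pm\xi/2}(2\cosh\xi)^{-1/2}$, so that $j_+^2+j_-^2=1$. The forms $I_\chi$ and $J_\chi$ become those of
\[
\sum_\pm j_\pm\chi(p)j_\pm\qquad\text{and}\qquad
(\cosh\xi)^{-1/2}U_\chi(p)(\cosh\xi)^{-1/2},\quad U_\chi=\frac{nP\chi}{2L_nL_1}.
\]
Since $L_nL_1\ge M^2\ge s/5$, the function $U_\chi$ is integrable. The second operator is thus a product of two Hilbert--Schmidt operators.

For $R_a=(p^2+a^2)^{-1}$ and $j=j_\pm$ we have $[R_a,j]=iR_a(pj'+j'p)R_a$. In Hilbert--Schmidt norm, $R_a|j'|^{1/2}$ is $O(a^{-3/2})$ and $|j'|^{1/2}pR_a$ is $O(a^{-1/2})$. Hence $[R_a,j]$ has trace norm $O(a^{-2})$. By \eqref{pf}, $[\gamma(p),j_\pm]$ is of trace class, and so is $\sum j_\pm\gamma(p)j_\pm-\gamma(p)$.

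It follows from \eqref{forms} that $T_\kappa/\pi$ is unitarily equivalent to
\[
(1+K_1)^{-1/2}(\gamma(p)+K_2)(1+K_1)^{-1/2},
\]
where $K_1,K_2$ are of trace class and $1+K_1$ is positive and invertible. This differs from $\gamma(p)$ by a trace class operator. On even or on odd functions, $\gamma(p)$ is equivalent to multiplication by $\gamma$ in $L^2(0,\infty)$. The Kato--Rosenblum theorem [8, Theorem XI.8] completes the proof.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.} Combine Lemmas \ref{ac} and \ref{trace}.

\section{Proof of Theorem \ref{T2}}

In this section $k_0=0$ and, until the final paragraph, $\kappa=-n$. The functions $W$ and $b$ are those of \eqref{Wb}. For $E>0$ put
\[
r=r_E=\frac{E+b}W .
\]
Let $\mathcal N$ be the space of $g$ such that $g/\cosh(\pi z/2)\in H^2(\Sigma)$ and
\[
\|g\|_*^2:=\int\Omega Y_g\,dk<\infty .
\]
We denote the corresponding inner product by $(\cdot,\cdot)_*$.

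\begin{lemma}\label{gap}
If $g\in\mathcal N$, then $(g,1)_*=\int\omega g$. If $g$ is even and $\int\omega g=0$, then
\[
\|g\|_*^2\ge\int\omega\,\big(\tfrac{15}4+\tfrac12M\big)|g|^2dz .
\]
\end{lemma}

\pf Let $p$ be a real polynomial. We have $\Omega(z\pm\frac i2)=\mp2i(z\pm\frac i2)\omega(z)$. Moving both boundary integrals to the central line gives
\[
(g,p)_*=\int\omega\,g\,\mathcal Ap\,dz,\qquad
\mathcal Ap(z)=i\big[(z-\tfrac i2)p(z-i)-(z+\tfrac i2)p(z+i)\big].
\]
Thus $\mathcal A$ is symmetric on polynomials in $L^2(\omega)$. Also $\mathcal Az^j$ equals $(2j+1)z^j$ plus terms of lower degree. The orthonormal polynomials $\pi_j$ of $\omega$ therefore satisfy $\mathcal A\pi_j=(2j+1)\pi_j$. The case $j=0$ is the first assertion.

Bessel's inequality for $(\cdot,\cdot)_*$ now gives
\[
\|g\|_*^2\ge\sum_j(2j+1)\Big|\int\omega g\pi_j\Big|^2 .
\]
The $\pi_j$ are complete in $L^2(\omega)$, and under our hypotheses the terms $j=0,1$ vanish. Hence $\|g\|_*^2\ge5\int\omega|g|^2$. By \eqref{id} and \eqref{two} we also have $\|g\|_*^2\ge2\int\omega M|g|^2$. Combine these bounds with weights $\frac34$ and $\frac14$.

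\medskip
The next lemma is a two-sided test in the spirit of Temple's inequality.

\begin{lemma}\label{test}
\begin{enumerate}
\item If $\int\omega r>1$, then $E_{-n}<E$.
\item If $\int\omega r^2\le1$ and $E/W\le\frac12(1+M)$ on $\R$, then $E_{-n}\ge E$.
\end{enumerate}
\end{lemma}

\pf Let $O$ be the even outer function with $|O_\pm|^2=w\sigma/\Omega$. On $\R$ we have $|O|^2=\rho W/\omega$. For $\Phi\in\K$, the function $g=O\Phi$ is even and belongs to $\mathcal N$. By \eqref{forms}, inequality \eqref{rem} becomes
\begin{equation}\label{star}
\int\omega r|g|^2dz\le\|g\|_*^2 .
\end{equation}

For part 1, let $\Phi\in\K$ be outer with $|\Phi_\pm|^2=\Omega/(w(\sigma+\varepsilon))$. Then $\|g\|_*\le1$. On $\R$, the function $|g|^2=\G(\sigma/(\sigma+\varepsilon))$ increases to $1$ as $\varepsilon\downarrow0$. So \eqref{star} fails for small $\varepsilon$.

For part 2, write $g=c+f$ with $c=\int\omega g$. By \eqref{bW}, $r\le\frac32+\frac12M$. Lemma \ref{gap} thus gives
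\[
\|g\|_*^2=|c|^2+\|f\|_*^2,\qquad \|f\|_*^2\ge\int\omega(r+2)|f|^2 .
\]
Hence
\begin{align*}
\int\omega r|g|^2&=|c|^2\int\omega r+2\re\,\bar c\int\omega(r-1)f+\int\omega r|f|^2\\
&\le|c|^2\int\omega\big(r+\tfrac12(r-1)^2\big)+\int\omega(r+2)|f|^2\\
&\le\tfrac12|c|^2\int\omega(r^2+1)+\|f\|_*^2\le\|g\|_*^2 .
\end{align*}

\medskip
Put $\varpi_0=\varpi(0)$ and $\varpi_1=-\varpi'(0)$. By \eqref{sig}, $\varpi_0/(1+t/n^2)\le\varpi(t)\le\varpi_0$ for $t\ge0$. Together with Jensen's inequality and \eqref{id}, this gives
\begin{equation}\label{Wlow}
\Big|\log\frac{2W}{n\varpi_0}\Big|\le\frac12\log\Big(1+\frac s{n^2}\Big),\qquad \sqrt{1+s}\le1+M .
\end{equation}

\begin{lemma}\label{asym}
We have $E_{-n}>0$ for all $n\ge\frac12$, and $n^3E_{-n}\to\frac14$.
\end{lemma}

\pf By \eqref{bW}, $\int\omega(b/W)^2<1$. By \eqref{Wlow}, $1/W=O(1+M)$. So Lemma \ref{test}(2) applies for small $E>0$.

Stirling's formula shows that $\gamma(nk)/\gamma(0)\to(1+k^2)^{-1/2}$ as $n\to\infty$, uniformly for complex $|k|\le\frac12$. Hence $n^2\varpi_0\to\frac12$ and $n^4\varpi_1\to\frac38$. By \eqref{sig}, $|\varpi^{(j)}|\le j!\,n^{-2j}\varpi$ on $[0,\infty)$. Taylor's formula and the moments of $P$ therefore give, uniformly in $z$,
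\begin{align*}
\frac{2b}{n\varpi_0}&=1-\frac{\varpi_1}{\varpi_0}(s+1)+O\Big(\frac{s^2}{n^4}\Big),\\
\log\frac{2W}{n\varpi_0}&=\Big(\frac1{2n^2}-\frac{\varpi_1}{\varpi_0}\Big)s+O\Big(\frac{s^2}{n^4}\Big).
\end{align*}
Take $E=cn^{-3}$ with $c>0$ fixed. Then
\[
n^2(r-1)\to4c-\tfrac34-\tfrac12s .
\]
By the expansion of $b$ and \eqref{Wlow}, the left side is dominated by a fixed polynomial in $s$. Since $\int\omega s=\frac12$,
\[
n^2\Big(\int\omega r-1\Big)\to4c-1,\qquad n^2\Big(\int\omega r^2-1\Big)\to2(4c-1).
\]
Also $E/W=O(n^{-2})(1+M)$. For large $n$, Lemma \ref{test} gives $E_{-n}<cn^{-3}$ if $c>\frac14$, and $E_{-n}\ge cn^{-3}$ if $c<\frac14$.

\begin{lemma}\label{num}
We have $0.107\le E_{-1}<0.108$.
\end{lemma}

\pf Let $n=1$ and $E=0.107$. Write $t=k^2$, $\varpi=\varpi(t)$, $\nu=\nu_{-1}$ and $\delta=\frac\nu2(\gamma_0-\gamma_1)$. From \eqref{g01},
\[
\mu:=p_0=\frac8{\pi^2+4}=0.57680\ldots,\qquad
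\varpi_0=\frac\nu2\Big(\frac{\pi^3}{24}+\frac2\pi-\frac\pi6\Big)=0.63646\ldots .
\]
Further, $\nu^2=2\mu-\mu^2$, and for real $k$
\begin{equation}\label{rel}
t\varpi+\delta=1-\nu\gamma_1\ge1-\mu,\qquad \delta^2=(1-t\varpi)^2-\frac{\nu^2}{1+t}.
\end{equation}

\emph{Reduction to an elementary function.} By \eqref{gt}, $b$ extends to a bounded analytic function on $\overline\Sigma$, with
\[
2b_+=\frac{k\varpi+i\delta}{k+i},\qquad b_-=\overline{b_+}.
\]
By \eqref{rel}, $\re b_\pm>0$. Hence $E+b$ has real part at least $E$ in $\Sigma$, and is outer. Consequently $r^2=\G R$, where
\[
R(k)=\frac{t(2E+\varpi)^2+(2E+\delta)^2}{V^2},\qquad V=(1+t)\varpi\le1 .
\]
It follows that
\begin{equation}\label{red}
\int\omega r^2\le\int\Omega R,\qquad \int\omega r\ge1+\int\omega\log r=1+\frac12\int\Omega\log R .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{rel},
\[
R\ge\frac{(2E(1+t)+t\varpi+\delta)^2}{1+t}\ge8E(1-\mu)>\frac13 .
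\]
In this range $\log R\ge(R-1)-(R-1)^2=3R-R^2-2$. So it suffices to estimate $\int\Omega R$ and $\int\Omega R^2$.

\emph{A bound in a strip.} Put $\Xi=(V-\mu)/(1+t)=\sum_{j\ge1}p_j/(t+(j+1)^2)$. Then \eqref{rel} gives
\[
R=\Big(\frac1V-1\Big)^2+\frac{4E^2(1+t)+4E(1-\nu\gamma_1)+\Xi\,(2-\mu-V)}{V^2}.
\]
Let $k=x+iy$ with $|y|\le1$, so that $\re t\ge-1$ and $|1+t|\le x^2+2$. The partial fraction expansions show that:
\begin{itemize}
\item $V$ lies in the disc with diameter $[\mu,1]$;
\item $\nu\gamma_1$ lies in the disc with diameter $[0,\nu\pi/4]\subset[0,1]$;
\item $|\Xi|\le(1-\mu)/3$.
\end{itemize}
Thus $R$ is analytic in this strip, and
\begin{align}
|R|&\le\Big(\frac1\mu-1\Big)^2+\frac{4E^2(x^2+2)+4E+\frac23(1-\mu)^2}{\mu^2}\notag\\
&\le2.5+0.14x^2.\label{Rb}
\end{align}

\emph{Quadrature.} By Poisson's summation formula, for $j=1,2$,
\[
\Big|\int\Omega R^j-\sum_{k\in\frac12\mathbb Z}\frac{k\,R(k)^j}{\sinh\pi k}\Big|
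\le\frac2{e^{3.6\pi}-1}\int|(\Omega R^j)(x+0.9i)|\,dx .
\]
Since $|\sinh\pi(x+0.9i)|\ge\sin(0.9\pi)\cosh\pi x$, we have
\[
|\Omega(x+0.9i)|\le6.48\,(0.9+x^2/1.8)\,\omega(x).
\]
The moments of $\omega$ of orders $0,2,4,6$ are $1,\frac14,\frac5{16},\frac{61}{64}$. With \eqref{Rb}, this bounds the two quadrature errors by $0.00043$ and $0.00108$. By \eqref{Rb} again, the terms with $|k|>4$ are positive with sums at most $0.0001$ and $0.00053$.

The remaining values follow from \eqref{g01}. Each entry is correct to within $2\cdot10^{-5}$.
\[
\begin{array}{c|ccccc}
k&0&0.5&1&1.5&2\\ \hline
R&1.00230&0.99410&0.98854&1.01316&1.07753
\end{array}
\]
\[
\begin{array}{c|cccc}
k&2.5&3&3.5&4\\ \hline
R&1.17991&1.31629&1.48330&1.67862
\end{array}
\]
The sums over $|k|\le4$ are $0.99922$ and $0.99887$, to within $5\cdot10^{-5}$. Therefore
\begin{equation}\label{val}
0.9987\le\int\Omega R\le0.9998,\qquad \int\Omega R^2\le1.0006 .
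\end{equation}

\emph{Conclusion.} By \eqref{red} and \eqref{val}, $\int\omega r^2<1$. By \eqref{Wlow},
\[
\frac EW\le\frac{2E}{\varpi_0}(1+M)<\frac12(1+M).
\]
Lemma \ref{test}(2) gives $E_{-1}\ge0.107$.

Next, \eqref{val} gives $\int\Omega\log R\ge-0.0045$, so that $\int\omega r\ge1-0.00225$ by \eqref{red}. Moreover,
\[
\int\omega W\le\frac{\varpi_0}2\int\Omega\,\Big(1+\frac{k^2}2\Big)=\frac58\varpi_0<0.4,
\]
and hence $\int\omega/W>2.5$. Thus
\[
\int\omega\,r_{0.108}=\int\omega\,r_{0.107}+0.001\int\frac\omega W>1-0.00225+0.0025>1 .
\]
Lemma \ref{test}(1) gives $E_{-1}<0.108$.

\medskip\noindent{\bf Proof of Theorem \ref{T2}.} Since $Q_{n-1}\ge Q_n>0$ and $d_+\ge d_->0$, \eqref{kernel} shows that $0\le t_n\le t_{-n}$. The value of $\gamma(0)$ is the same for $\kappa=\pm n$, so $E_n\ge E_{-n}$. The remaining assertions are Lemmas \ref{asym} and \ref{num}.

\begin{center}
{\bf REFERENCES}
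\end{center}
\begin{enumerate}
\item G.~E.~Brown and D.~G.~Ravenhall. On the interaction of two electrons. {\em Proc. Roy. Soc. London} A, 208, 552--559 (1951).
\item V.~I.~Burenkov and W.~D.~Evans. On the evaluation of the norm of an integral operator associated with the stability of one-electron atoms. {\em Proc. Roy. Soc. Edinburgh} A, 128, 993--1005 (1998).
\item W.~D.~Evans, P.~Perry and H.~Siedentop. The spectrum of relativistic one-electron atoms according to Bethe and Salpeter. {\em Commun. Math. Phys.}, 178, 733--746 (1996).
\item R.~L.~Frank, H.~Siedentop and S.~Warzel. The energy of heavy atoms according to Brown and Ravenhall: the Scott correction. {\em Doc. Math.}, 14, 463--516 (2009).
\item G.~Hardekopf and J.~Sucher. Critical coupling constants for relativistic wave equations and vacuum breakdown in quantum electrodynamics. {\em Phys. Rev.} A, 31, 2020--2029 (1985).
\item T.~H.~Koornwinder. Jacobi functions and analysis on noncompact semisimple Lie groups. In {\em Special Functions: Group Theoretical Aspects and Applications}, pages 1--85. Reidel, Dordrecht, 1984.
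\item A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal. The Hamiltonian $(p^2+m^2)^{1/2}-\alpha/r$ near the critical value $\alpha_c=2/\pi$. {\em J. Math. Phys.}, 38, 3997--4012 (1997).
\item M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics III: Scattering Theory}. Academic Press, New York, 1979.
\item M.~Rosenblum. The absolute continuity of Toeplitz's matrices. {\em Pacific J. Math.}, 10, 987--996 (1960).
\item A.~V.~Sobolev and D.~Yafaev. On spectral analysis of self-adjoint Toeplitz operators. {\em J. Operator Theory}, 84, 453--485 (2020).
\item C.~Tix. Strict positivity of a relativistic Hamiltonian due to Brown and Ravenhall. {\em Bull. London Math. Soc.}, 30, 283--290 (1998).
\item C.~Tix. Lower bound for the ground state energy of the no-pair Hamiltonian. {\em Phys. Lett.} B, 405, 293--296 (1997); arXiv:hep-ph/9702259.
\item S.~Walter. Positivity of the two-dimensional Brown--Ravenhall operator. arXiv:1010.6300.
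\end{enumerate}

\end{document}
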